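\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{informaltheorem}[theorem]{Informal Theorem}

\title{Straightening curved Kakeya problems\\ from two viewpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Guth, Nadjimzadah, Shen and Zhang determined how the totally geodesic, Katz--Wolff and Bourgain conditions for a curved Kakeya problem are related. We give a short proof of their theorem that uses no curvature tensor and no integrability theorem. Either of the first two conditions makes every curve look straight from every point, and the views from two points give an explicit map that straightens all the curves. The rest is linear algebra. The straightening works in every dimension $n\ge 3$. We also identify the exceptional planes that must be excluded from their compression statement.
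\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Informal introduction}

A curved Kakeya problem consists of a family of curves in $\R^n$, with as many parameters as the family of lines, and a rule that assigns to each curve a ``direction'' in $\R^{n-1}$. Take two curves that meet, and consider the curves crossing both. In the classical problem these transversals stay in a plane, and their directions form a one-dimensional set. These two facts underlie Wolff's hairbrush argument \cite{Wol95} and Katz's variant of it \cite{Wis05}. Guo, Guth, Nadjimzadah, Shen and Zhang \cite{GGNSZ} call them the \emph{totally geodesic} and \emph{Katz--Wolff} conditions, and show that both are very rigid.

\begin{informaltheorem}[Formally Theorem \ref{main}]
The totally geodesic families are the families of lines, up to a diffeomorphism. Those that also satisfy Bourgain's condition are exactly the Katz--Wolff families, and in them the lines of any one direction are concurrent. In $\R^3$, each of the other totally geodesic families has a Kakeya set in almost every plane that contains one of its lines.
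\end{informaltheorem}

\noindent\textbf{The existing proof:}

In \cite{GGNSZ} the curves are made into the geodesics of a spray. For $n=3$, the Douglas and Weyl tensors of this spray are shown to vanish, and the classical flatness theorem \cite[Theorem 13.5.1]{Shen01} supplies the straightening. A separate argument, suggested by Tao, leads from the Katz--Wolff condition to the totally geodesic one. Two further limiting computations, one for phases and one for general families, lead from the Katz--Wolff condition to Bourgain's.

\medskip
\noindent\textbf{The proof given here:}

An observer at a point $a$ sees a point $p$ as the slope $u_a(p)\in\R^{n-1}$ with which the curve from $a$ to $p$ sets out. There are three steps.
\begin{enumerate}
\item Both conditions bound the rank of a function of the transversal of two curves. Keeping the transversal fixed and moving the point where the two curves meet, we find that $u_a$ maps curves into lines (Proposition \ref{rank}).
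\item After affine normalizations, the views from two points are proportional: $U=\rho\widetilde U$. The map $(U,\rho)$ straightens every curve (Proposition \ref{two}).
\item For a family of lines $x=w+tV(w,\xi)$, the remaining assertions all concern the eigenvectors of $\nabla_wV$ (Lemma \ref{lines}).
\end{enumerate}
The tools are the inverse function theorem and its standard consequences, basic facts on ordinary differential equations, and the identity theorem. No result of \cite{GGNSZ} is assumed.

\medskip
\noindent\textbf{Notation.}
\begin{enumerate}
\item We put $m=n-1\ge2$. A point $(x,t)\in\R^m\times\R$ has \emph{position} $x$ and \emph{height} $t$. Dots denote $t$-derivatives.
\item As in \cite{GGNSZ}, families and phases are real analytic, and all statements are local. We work near an arbitrary base point, taken as the origin, and shrink neighborhoods freely.
\end{enumerate}

\subsection{Earlier work: A brief review}

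Bourgain's condition comes from \cite{Bou91} and was put in general form by Guo, Wang and Zhang \cite{GWZ24}. Nadjimzadah \cite{Nad26} reformulated it as saying that the Hessian of the phase moves on a line along each curve, and showed that it does not force the curves to be straight. Lemma \ref{bour} is the corresponding criterion for general families, which is stated without proof in \cite{GGNSZ}. For recent work on the dimension of Kakeya sets under this condition, see He and Jian \cite{HJ26}.

The existence of a totally geodesic surface tangent to each $2$-plane is the classical \emph{axiom of the plane}. In Riemannian geometry, the idea of obtaining projective coordinates from the geodesics through two points is due to F.~Schur \cite{Sch86}; see Cartan \cite[Chapter V]{Car46}. Our second step is a version of that idea which needs no metric and only a narrow cone of slopes. The axiom was studied for general spaces of paths by H.-C.~Wang \cite{Wan48}, and no novelty is claimed for its equivalence with flatness. (These three works are cited from memory, and no proof below depends on them.) In computer vision, the relation $U=\rho\widetilde U$ is known as the epipolar constraint \cite{HZ04}.

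The main new point is the first step, which takes the Katz--Wolff condition directly to straight views. To treat the totally geodesic condition at the same time, we use position at a fixed height as a direction, as in the usual passage between Nikodym and Kakeya problems \cite{GGNSZ,HJ26}. In the third step, the integration of a scalar $\nabla_wV$ and the eigenvector test for compression follow \cite[Sections 6 and 7]{GGNSZ}.

\subsection{Curved Kakeya problems and their conditions}

The following notions are those of \cite{GGNSZ}. Let
\[
\Phi(w,t;\xi)=(X(w,t;\xi),t),\qquad w,\xi\in\R^m,\qquad X(0,0;0)=0.
\]
A \emph{curve} is a map $\gamma(t)=\Phi(w,t;\xi)$, $|t|<\varepsilon$, with $(w,\xi)$ near $0$, and an \emph{arc} is a connected piece of one. The curve has \emph{direction} $\xi$ and, at each of its points, \emph{slope} $\dot X$. The base curve $\gamma_0$ has $w=\xi=0$.

\begin{definition}[H\"ormander's condition]
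The matrices $\nabla_wX$ and $\nabla_{(w,\xi)}(X,\dot X)$ are invertible.
\end{definition}

Equivalently, $(w,t)\mapsto\Phi$ and $(w,t,\xi)\mapsto(\Phi,\R\dot\Phi)$ are local diffeomorphisms. So the condition is independent of coordinates, and any coordinate with nonzero derivative along $\gamma_0$ can serve as the height.

\begin{definition}[Equivalence and model families]
A \emph{direction-equivalence} consists of a local diffeomorphism $F$ of $\R^n$ and an invertible change of parameters $(w,\xi)\mapsto(h(w,\xi),g(\xi))$. A family is \emph{projectively flat} if some $F$ maps all its curves into lines. It is of \emph{Bochner--Riesz type} if, for some function $\varphi$, it is direction-equivalent to the family
\begin{equation}\label{BR}
s\mapsto(\xi,\varphi(\xi))-s(w,1).
\end{equation}
\end{definition}

The curves are the unparametrized geodesics of the spray in \cite{GGNSZ}, so this is also what projective flatness of that spray means.

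A family is in \emph{normal form} if $X(w,t;0)=X(w,0;\xi)=w$ and $\dot X(0,0;\xi)=\xi$. This can be arranged at any point by a direction-equivalence: make the curves of direction $0$ vertical, take the position at height $0$ as $w$, and take the slope of the curve through the origin as $\xi$.

\begin{definition}[Bourgain's condition]
The condition holds at $(w,t;\xi)$ if, in a normal form centered there, $\nabla_\xi\ddot X$ is a scalar multiple of $\nabla_\xi\dot X$ at the origin. The family satisfies it if it holds at every point.
\end{definition}

Let $\gamma_1\ne\gamma_2$ be curves meeting at height $t_0$. For $t_0,t_1,t_2$ distinct, the \emph{transversal} $\tau(t_1,t_2)$ is the curve through $\gamma_1(t_1)$ and $\gamma_2(t_2)$, when there is one.

\begin{definition}[Katz--Wolff and totally geodesic conditions]\label{conds}
\leavevmode
\begin{itemize}
\item[\rm(KW)] For all such $\gamma_1,\gamma_2$, the direction of $\tau(t_1,t_2)$, as a function of $(t_1,t_2)$, has rank at most $1$.
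\item[\rm(TG)] For all such $\gamma_1,\gamma_2$, the union of the transversals is a two-dimensional surface.
\item[\rm(TG$'$)] Each $2$-plane tangent to a curve at a point is the tangent plane there of a smooth totally geodesic surface $S$. This means that a curve tangent to $S$ at any point stays in $S$ near that point.
\end{itemize}
\end{definition}

For general families, \cite{GGNSZ} writes (KW) and (TG) with $t_0$ normalized to $0$. Appendix \ref{app} shows that it makes no difference if they are assumed only for $t_0=0$.

A phase $\phi(x,t;\xi)$ with $\nabla_x\nabla_\xi\phi$ invertible defines a family by $\nabla_\xi\phi(X,t;\xi)=w$. Let $G$ be differentiation in $(x,t)$ along the wedge product of the vectors $\nabla_{(x,t)}\partial_{\xi_j}\phi$. H\"ormander's condition for $\phi$ asks in addition that $G\nabla_\xi^2\phi$ be invertible. Bourgain's condition for $\phi$ asks that $G^2\nabla^2_\xi\phi$ be a scalar multiple of $G\nabla_\xi^2\phi$. The other conditions for $\phi$ are those of its family.

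\subsection{Statement of the main theorem}

As in \cite[Section 7]{GGNSZ}, a surface \emph{supports a Kakeya set} if it contains a curve in each direction from some nonempty open set.

\begin{theorem}[{\cite[Theorem 1.33]{GGNSZ}}]\label{main}
Let $n\ge3$, and let $\Phi$ satisfy H\"ormander's condition.
\begin{enumerate}
\item {\rm(TG)}, {\rm(TG$'$)} and projective flatness are equivalent.
\item {\rm(KW)} implies {\rm(TG)}.
\item {\rm(KW)} implies Bourgain's condition.
\item {\rm(TG)} and Bourgain's condition together imply Bochner--Riesz type, and Bochner--Riesz type implies {\rm(KW)}.
\item Let $n=3$. If {\rm(TG)} holds and Bourgain's condition fails, then there is extra-worst compression. That is, in straightening coordinates the totally geodesic surfaces are pieces of the planes that contain a curve, and all these planes, outside a relatively closed null set, support Kakeya sets. Through a curve on which Bourgain's condition fails there are at most two exceptional planes.
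\end{enumerate}
The same assertions hold for phases satisfying H\"ormander's condition.
\end{theorem}

\begin{remark}
The statement differs from that of \cite{GGNSZ} in two places. There, Part 1 is stated for $n=3$, although it is used in all dimensions to prove Part 4. Also, extra-worst compression is worded there for \emph{every} totally geodesic surface, and is proved for a nonempty open set of them. The word ``every'' cannot be taken literally, as Subsection \ref{exB} shows. Part 5 is the corrected statement, and it contains what is proved there.
\end{remark}

The separate theorem of \cite{GGNSZ} on semi-algebraic families is not treated here.

\section{Examples}

\subsection{Straight lines seen from two points}

Write points of $\R^m\times\R$ as $(y,\rho)$. Projection from the point at infinity on the $\rho$-axis is $U=y$, and projection from the origin is $\widetilde U=y/\rho$. Thus $U=\rho\widetilde U$. A point off the axis is recovered from its two images as the first image together with their ratio. We will use this recipe to define coordinates for a curved family.

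\subsection{Bourgain's example has exceptional planes}\label{exB}

After straightening, the example of \cite{Bou91} is
\[
X=(w_1+t(\xi_2-w_2),\ w_2+t\xi_1);
\]
see \cite[Section 2]{GGNSZ}. It satisfies (TG), and it fails Bourgain's condition everywhere by Lemma \ref{lines}. The plane $x_2=0$ is totally geodesic, but every curve in it has $\xi_1=0$. So it supports no Kakeya set, and an exceptional set is needed in Part 5.

\section{Preliminaries and the case of phase functions}

\subsection{Joining two points}

Write $X_t=X(w,t;\xi)$. By H\"ormander's condition, the map
\begin{equation}\label{chord}
(w,\xi,t,s)\mapsto\Big(X_t,\ \int_0^1\dot X_{t+\theta(s-t)}\,d\theta,\ t,\ s\Big)
\end{equation}
has invertible differential at the origin. Shrink the domain so that it is a diffeomorphism onto an open set. Its second entry is $\dot X_t$ if $s=t$, and the chord slope $(X_s-X_t)/(s-t)$ otherwise. Together with the invertibility of $\nabla_wX$, this gives two facts.

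\begin{itemize}
\item[(J1)] A point and a slope determine at most one curve, so the curves are the solutions of a second order differential equation. Two distinct points $a,p$ lie on at most one curve, denoted $ap$. The pairs so \emph{joined} form an open set, on which $ap$ depends analytically on $(a,p)$.
\item[(J2)] The curves through $a$ form an $m$-manifold. Each of the following is a local coordinate system $\lambda$ on it: the slope at $a$, the direction $\xi$, and the position $X_s$ at any height $s$ other than that of $a$. Hence $p\mapsto\lambda(ap)$ is a submersion to $\R^m$, and the kernel of its differential is the tangent line of $ap$ at $p$.
\end{itemize}

\subsection{A criterion for Bourgain's condition}

Let $W(p,\xi)$ be the parameter $w$ of the curve through $p$ with direction $\xi$. Along a curve $\gamma$ of direction $\xi$, put
\begin{equation}\label{N}
N(t)=(\nabla_\xi W)(\gamma(t),\xi)=-(\nabla_wX)^{-1}\nabla_\xi X.
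\end{equation}

\begin{lemma}\label{bour}
Bourgain's condition holds at a point if and only if $\ddot N\in\R\dot N$ there. It is invariant under direction-equivalence.
\end{lemma}

\begin{proof}
Under a direction-equivalence, $W'(F(p),g(\xi))=h(W(p,\xi),\xi)$. So at corresponding points
\[
N'=(\nabla_\xi h+\nabla_wh\,N)(\nabla g)^{-1}.
\]
The derivatives of $g$ and $h$ are constant along $\gamma$. Thus the path $N$ undergoes an invertible affine map and a reparametrization, both of which preserve the relation $\ddot N\in\R\dot N$. In normal form, $\nabla_wX=I$ along $\gamma_0$, so $N=-\nabla_\xi X$ there and the relation is the definition.
\end{proof}

\subsection{Phase functions}

For the family of a phase we have $W=\nabla_\xi\phi$ and $N=\nabla_\xi^2\phi$. The field $G$ is nonzero and annihilates $W$, so along each curve it is a nonvanishing multiple of $d/dt$. By Lemma \ref{bour}, Bourgain's conditions for the phase and for its family agree. H\"ormander's condition for $\phi$ makes $\nabla_wX$ and $\dot N$ invertible, and \eqref{N} gives
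\[
\begin{pmatrix}\nabla_wX&\nabla_\xi X\\ \nabla_w\dot X&\nabla_\xi\dot X\end{pmatrix}
\begin{pmatrix}I&N\\0&I\end{pmatrix}
=\begin{pmatrix}\nabla_wX&0\\ \nabla_w\dot X&-\nabla_wX\,\dot N\end{pmatrix}.
\]
So the family satisfies H\"ormander's condition. It therefore suffices to prove Theorem \ref{main} for families.

\section{Proof of Theorem \ref{main}, Parts 1 and 2: Straightening the curves}

For $p$ joined to $a$, let $u_a(p)\in\R^m$ be the slope of $ap$ at $a$.

\begin{definition}
The family \emph{looks straight} if, for every point $a$, each arc lying above $a$ in the domain of $u_a$ is mapped by $u_a$ into a line. Equivalently, the vectors $(u_a(p),1)$, for $p$ on the arc, lie in a two-dimensional subspace.
\end{definition}

Since $u_a$ is constant on curves through $a$, only curves that miss $a$ need to be checked.

\subsection{Each condition makes the family look straight}

\begin{proposition}\label{rank}
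If {\rm(KW)} or {\rm(TG)} holds, then the family looks straight.
\end{proposition}

\begin{proof}
Take an arc as in the definition, on a curve $\gamma$ that misses $a$, and fix a point $q$ on the arc. Under (KW), let $\lambda=\xi$. Under (TG), let $\lambda=X_s$, where $s$ differs from the heights of $a$ and $q$. In both cases, for any two curves that meet,
\begin{equation}\label{rk}
(t_1,t_2)\mapsto\lambda(\tau(t_1,t_2))\quad\text{has rank at most }1.
\end{equation}
In the second case this is because $(t_1,t_2,s)\mapsto(X_s(\tau(t_1,t_2)),s)$ takes values in a surface, and so cannot have rank $3$.

Let $D_1,D_2:\R^n\to\R^m$ be the differentials of $\lambda(aq)$ with respect to $a$ and to $q$, and let $z$ be the image under $D_2$ of the tangent vector of $\gamma$ at $q$. By (J2), $D_1$ is onto, and $z\ne0$ because $\gamma\neq aq$. So $\Pi=D_1^{-1}(\R z)$ is two-dimensional.

Now let $p\ne q$ be any point of the arc. The curves $ap$ and $\gamma$ meet at $p$, and $aq$ is one of their transversals. At this transversal, the two partial derivatives of \eqref{rk} are $D_1(u_a(p),1)$ and $z$. Hence $(u_a(p),1)\in\Pi$. The plane $\Pi$ does not depend on $p$, and the case $p=q$ follows by continuity.
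\end{proof}

For (TG$'$) a different argument is needed, since its surfaces may be arbitrarily small. If $\gamma$ misses $a$, then $c=u_a\circ\gamma$ has $\dot c\ne0$ by (J2). So $c$ lies in a line exactly when
\begin{equation}\label{K}
K(a,q,\gamma):=\dot c\wedge\ddot c\quad\text{(evaluated at the height of $q$)}
\end{equation}
vanishes for all $q$ on the arc.

\begin{proposition}\label{geo}
If {\rm(TG$'$)} holds, then the family looks straight.
\end{proposition}

\begin{proof}
Fix $a,q,\gamma$ as above, and let $S$ be a totally geodesic surface tangent at $q$ to both $\gamma$ and $aq$. It contains short arcs of both. Take $a'$ on $aq$ just below $q$, so that the arc from $a'$ to $q$ lies in $S$. The differential equation of the curves restricts to $S$. So the curves near $aq$ that are tangent to $S$ at $a'$ remain in $S$ beyond the height of $q$, and by (J2) they cover a neighborhood of $q$ in $S$. Hence $(u_{a'}(p),1)\in T_{a'}S$ for $p\in\gamma$ near $q$, which gives $K(a',q,\gamma)=0$. This expression is analytic in $a'$ along the part of $aq$ below $q$, so it also vanishes at $a'=a$.
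\end{proof}

\subsection{Two views give the straightening map}

\begin{proposition}\label{two}
A family that looks straight is projectively flat.
\end{proposition}

\begin{proof}
Choose $a$ and $b$ on $\gamma_0$, with $a$ below $b$ and $b$ below the origin. Then move $b$ slightly off $\gamma_0$, so that $0\notin ab$. By (J1), for all $p$ in a small neighborhood $O$ of the origin, $p$ is joined to $b$, the closed arc from $b$ to $p$ lies in the domain of $u_a$, and $p\notin ab$. In particular $ab$, $ap$ and $bp$ are distinct.

Let $D$ be the differential of $u_a$ at $b$, and define
\[
U(p)=u_a(p)-u_a(b),\qquad \widetilde U(p)=D(u_b(p),1).
\]
By (J2), $v\mapsto D(v,1)$ is an affine bijection of $\R^m$ that vanishes only at the slope of $ab$ at $b$. So $U$ and $\widetilde U$ are invertible affine images of $u_a$ and $u_b$, and neither vanishes on $O$.

The map $U$ sends the arc from $b$ to $p$ into a line. The image starts at $U(b)=0$ with velocity $\widetilde U(p)$, so that line is $\R\widetilde U(p)$. Therefore
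\[
U=\rho\,\widetilde U\quad\text{on }O
\]
for a nonvanishing analytic function $\rho$. We show that
\[
F=(U,\rho):O\to\R^m\times\R
\]
straightens the curves.

A vector killed by $dF_p$ is killed by both $dU_p$ and $d\widetilde U_p$. By (J2) it is tangent to both $ap$ and $bp$, so it is zero. Thus $F$ is a local diffeomorphism.

Let $\gamma$ be an arc in $O$ through $p$, with slope $v$ there. Then $U(\gamma)$ and $\widetilde U(\gamma)$ lie in lines $\ell$ and $\widetilde\ell$. Suppose first that
\begin{equation}\label{gen}
d\widetilde U_p(v,1)\notin\R\widetilde U(p).
\end{equation}
Then $0\notin\widetilde\ell$, so some linear functional $\alpha$ equals $1$ on $\widetilde\ell$. Along $\gamma$ we get $\alpha(U)=\rho\,\alpha(\widetilde U)=\rho$. Hence $F(\gamma)$ lies in the line $\{(y,\alpha(y)):y\in\ell\}$.

Finally, $d\widetilde U_p$ is onto, so \eqref{gen} excludes only a line of slopes $v\in\R^m$. As $m\ge2$, the curvature of $F(\gamma)$ at $F(p)$ vanishes for a dense set of slopes, and by continuity for all. Since $p\in O$ is arbitrary, $F$ maps every arc into a line.
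\end{proof}

Thus each of (KW), (TG) and (TG$'$) implies projective flatness. Conversely, a family of lines satisfies (TG) and (TG$'$), with pieces of planes as the surfaces, and both conditions are invariant under diffeomorphisms. This proves Parts 1 and 2.

\section{Proof of Theorem \ref{main}, Parts 3, 4 and 5: Families of lines}

By Parts 1 and 2, every family that remains to be considered is projectively flat. Straighten it, make $\gamma_0$ the $t$-axis by an affine map, and take the position at height $0$ as $w$. After this direction-equivalence,
\begin{equation}\label{lin}
X=w+tV(w,\xi),\qquad A:=\nabla_wV,\qquad B:=\nabla_\xi V,
\end{equation}
where $V(0,0)=0$, and $B$ is invertible by H\"ormander's condition.

\begin{lemma}\label{lines}
Let $\gamma$ be the line with parameters $(w,\xi)$, and evaluate $A$ there.
\begin{enumerate}
\item[\rm(a)] Bourgain's condition holds at a given point of $\gamma$ if and only if $A$ is scalar.
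\item[\rm(b)] Let $P$ be the $2$-plane containing $\gamma$ and parallel to $(e,0)$, where $e\ne0$. On the two-parameter family of lines in $P$, the direction map has rank $1$ at $\gamma$ if $e$ is an eigenvector of $A$, and rank $2$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $N=-t(I+tA)^{-1}B$, so
\[
\dot N=-(I+tA)^{-2}B,\qquad \ddot N=-2A(I+tA)^{-1}\dot N.
\]
By Lemma \ref{bour}, the condition is that $A=c(I+tA)$ for some $c\in\R$. This holds exactly when $A$ is scalar.

(b) Let $v$ be the slope of $\gamma$. The nearby lines in $P$ are $x=(w+\alpha e)+t(v+\beta e)$, and their directions $\xi(\alpha,\beta)$ solve $V(w+\alpha e,\xi)=v+\beta e$. Differentiating at $\alpha=\beta=0$ gives
\[
B\,d\xi=e\,d\beta-Ae\,d\alpha.\qedhere
\]
\end{proof}

\subsection{Part 3: For lines, Katz--Wolff is equivalent to Bourgain}

Two lines that meet span a plane $P$. Each transversal crosses both at a nonzero angle, so $(t_1,t_2)$ are local coordinates on the lines of $P$. Moreover, any line $\gamma$ of the family is such a transversal in any plane $P\supset\gamma$: take three points on $\gamma$, move one slightly off $\gamma$ within $P$, and join it to the other two.

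By Lemma \ref{lines}(b), (KW) therefore says that every $e\ne0$ is an eigenvector of every $A(w,\xi)$. With Lemma \ref{lines}(a), we obtain for families of lines
\begin{equation}\label{equiv}
\text{(KW)}\iff A\text{ is scalar everywhere}\iff\text{Bourgain's condition}.
\end{equation}
Both outer conditions are invariant under direction-equivalence, so Part 3 follows.

\subsection{Part 4: The lines of one direction are concurrent}

Assume Bourgain's condition, so that $A=\mu(w,\xi)I$. Given $j$, choose $i\ne j$. Then
\[
\partial_{w_j}\mu=\partial_{w_j}\partial_{w_i}V_i=\partial_{w_i}\partial_{w_j}V_i=0.
\]
Hence $V=\mu(\xi)w+V(0,\xi)$. As $B$ is invertible, we may use $\eta=V(0,\xi)$ as the direction, and the lines become $x=w+t(\mu(\eta)w+\eta)$.

Put $c=\mu(0)+1$ and $\nu(\eta)=c-\mu(\eta)$, so that $\nu(0)=1$. The projective map $(x',t')=(x,t)/(1+ct)$ is a diffeomorphism near the origin. Since $1/(1+ct)=1-ct'$, it takes our lines to
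\[
x'=w+t'(\eta-\nu w).
\]
This line has slope $\eta-\nu w$ and passes through $(\eta/\nu,1/\nu)$. The change of parameters $\xi'=\eta/\nu(\eta)$, $w'=\eta-\nu(\eta)w$ is invertible near $0$. It gives \eqref{BR} with $\varphi(\xi')=1/\nu(\eta)$.

Conversely, consider \eqref{BR} near a point of height $t_*$ where H\"ormander's condition holds, so that $t_*\ne\varphi(\xi)$. The line with direction $\xi$ and position $y$ at height $t_*$ has slope $(y-\xi)/(t_*-\varphi(\xi))$. Its derivative in $y$ is scalar, and \eqref{equiv} gives (KW).

\subsection{Part 5: Failing Bourgain's condition means compression}

Let $n=3$. The surfaces in (TG) are pieces of planes. So are those in (TG$'$), since, as in the proof of Proposition \ref{geo}, they are locally covered by lines tangent to them at one point.

By Lemma \ref{lines}(b) and the inverse function theorem, the plane $P$ determined by $(w,\xi,e)$ contains a line in every direction near $\xi$ whenever
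\[
\Delta(w,\xi,e):=\det\big(e,\ A(w,\xi)e\big)\ne0.
\]
If Bourgain's condition fails on the line $(w,\xi)$, then $A(w,\xi)$ is a nonscalar $2\times2$ matrix and has at most two eigendirections. So at most two planes through this line are exceptional.

The analytic function $\dot N\wedge\ddot N$ is not identically zero, and this persists when the domain is shrunk. Hence $\Delta\not\equiv0$, and its zeros form a closed null set in the manifold of pairs $(\gamma,P)$ with $\gamma\subset P$. The projection $(\gamma,P)\mapsto P$ is a submersion. So the planes on all of whose lines $\Delta$ vanishes form a relatively closed null set, and every other plane containing a curve supports a Kakeya set. This completes the proof of Theorem \ref{main}. \qed

\begin{remark}
The description of the exceptional planes is exact. If $\Delta$ vanishes on all lines of $P$, then their directions have constant rank $1$ and so form a null set. In particular, under {\rm(TG)} and Bourgain's condition no plane supports a Kakeya set.
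\end{remark}

\appendix

\section{Curves meeting at height zero}\label{app}

This appendix is not needed for Definition \ref{conds} as stated. Suppose that (KW) or (TG) is known only for pairs of curves meeting at height $0$. We show that the family still looks straight, so that Proposition \ref{two} applies. The proof of \eqref{equiv} is then unchanged, because the point moved there may be kept at height $0$.

Parametrize the triples in \eqref{K} by the point $q$, the slopes of $aq$ and $\gamma$ at $q$, and the positive height difference of $q$ and $a$. Then $K$ is analytic on a product of small balls and an interval. So it suffices to show that $K=0$ on some nonempty open subset. Fix a small $\delta>0$. Put $\lambda=\xi$ under (KW) and $\lambda=X_{4\delta}$ under (TG), so that \eqref{rk} holds for pairs meeting at height $0$. All curves below are sufficiently close to $\gamma_0$.

\medskip
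\noindent\textbf{Step 1: Views from height zero.}
Let $o$ be a point of height $0$ near the origin. For a curve $\gamma$, let $g(\gamma)$ be the slope at $o$ of the curve through $o$ that has the same value of $\lambda$; this is well defined by (J2). Let $\gamma_1\ne\gamma_2$ pass through $o$ with slopes $v_1,v_2$. By \eqref{chord}, the transversal
\[
\tau=\tau(-\theta r,(1-\theta)r),\qquad 0<\theta<1,\quad 0<|r|<5\delta,
\]
exists and extends analytically to $r=0$, since its chord slope does. At $r=0$ it is the curve through $o$ with slope $\theta v_1+(1-\theta)v_2$. Thus $(r,\theta)\mapsto g(\tau)$ has rank at most $1$, and equals $\theta v_1+(1-\theta)v_2$ when $r=0$. By the constant rank theorem its values near $(0,\frac12)$ lie on the line through $v_1$ and $v_2$. By analyticity, all its values do.

Given $\gamma$ missing $o$, apply this with $\gamma_1=o\gamma(-\delta)$ and $\gamma_2=o\gamma(t)$, where $\delta/2\le t\le3\delta$. We find that $u_o(\gamma(t))$, $v_1$ and $g(\gamma)$ are collinear. The last two do not depend on $t$. They are distinct, because $\gamma$ and $\gamma_1$ are different curves through $\gamma(-\delta)$ and so have different values of $\lambda$. Hence $u_o$ maps the arc $\gamma([\delta/2,3\delta])$ into a line.

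\medskip
\noindent\textbf{Step 2: Other views.}
Take $a$ near $\gamma_0(\delta)$, $q$ near $\gamma_0(2\delta)$, and a curve $\gamma\ne aq$ through $q$. Let $o$ be the point of $aq$ at height $0$, and let $\ell$ be the line given by Step 1 for $\gamma$. For $p\in\gamma$ near $q$, $p\neq q$, Step 1 shows that $u_o$ maps the arc from $a$ to $p$ into a line. That line contains the distinct points $u_o(a)=u_o(q)$ and $u_o(p)$, so it is $\ell$. Therefore the differential of $u_o$ at $a$ sends $(u_a(p),1)$ to a vector parallel to $\ell$. By (J2), this confines $(u_a(p),1)$ to a fixed two-dimensional subspace. So $K(a,q,\gamma)=0$ on an open set of triples, as required.

\end{document}
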